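\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corl}[theorem]{Corollary}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\dz}{\partial_z}
\newcommand{\dzbar}{\partial_{\overline{z}}}
\newcommand{\re}{\operatorname{Re}}

\title{Stretching and Rotation Sets from Binary Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar quasiconformal map can stretch and spiral at prescribed rates on a fractal set, whose largest possible dimension was found by Astala, Iwaniec, Prause and Saksman. Bongers showed that such a set can have positive Hausdorff measure even for gauges which are smaller than the critical power by a slowly decaying factor. We give a short and elementary proof of this theorem, using the points whose binary digits vanish on a sparse sequence of blocks. One estimate gives both the stretching and the rotation, and the measure is bounded by counting digits. The proof requires less of the gauge and also covers stretching exponents $\alpha \ge 1$.
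\end{abstract}

\tableofcontents

\section{Introduction}

Fix $K > 1$ and put $k = \frac{K-1}{K+1}$. An orientation preserving homeomorphism $f$ of the plane is called $K$-quasiconformal when it belongs to $W^{1,2}_{\text{loc}}(\C)$ and
\begin{equation}\label{eq:beltrami}
|\dzbar f| \le k\, |\dz f| \quad \text{almost everywhere.}
\end{equation}
Near an exceptional point, such a map may change distances by a power and wind rays into spirals. For $\alpha > 0$ and $\gamma \in \mathbb{R}$, the \emph{stretching and rotation set} $E_f(\alpha, \gamma)$ consists of the points $z$ such that, along some sequence $r_n \downarrow 0$,
$$\frac{\log |f(z + r_n) - f(z)|}{\log r_n} \to \alpha \quad \text{and} \quad \frac{\arg (f(z + r_n) - f(z))}{\log |f(z + r_n) - f(z)|} \to \gamma.$$

The possible sizes of these sets were determined by Astala, Iwaniec, Prause and Saksman \cite{AIPS}. Let $B_K$ be the open disk with diameter $(1/K, K)$. They showed that only exponents with $\alpha(1 + i\gamma) \in \overline{B_K}$ can occur, and proved the following.

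\begin{theorem}\label{thm:AIPS}
For $\alpha(1 + i\gamma) \in \overline{B_K}$, the supremum of $\dim_{\mathcal{H}} E_f(\alpha, \gamma)$ over all $K$-quasiconformal maps $f$ equals
\begin{equation}\label{eq:spectrum}
F_K(\alpha, \gamma) := 1 + \alpha - \frac 1 k \sqrt{(1 - \alpha)^2 + (1 - k^2) \alpha^2 \gamma^2}.
\end{equation}
\end{theorem}

At the critical dimension $d = F_K(\alpha, \gamma)$, Hitruhin \cite{Hitruhin} obtained examples of positive $\mathcal{H}^d$ measure by adding rotation to a construction of Uriarte-Tuero \cite{UT}. Bongers \cite[Theorem 1.2]{Bongers} went further: if $\alpha < 1$ and $d > 0$, then $E_f(\alpha, \gamma)$ can have positive measure for any given gauge $\Lambda(r) = r^d h(r)$ in which $h$ is nondecreasing and, for each $\eps > 0$,
\begin{equation}\label{eq:bongers}
h(r)/h(s) \ge C_{\eps} (r/s)^{\eps} \quad \text{for all small } 0 < r \le s.
\end{equation}
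Our purpose is to give a simpler proof of Bongers's theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $\alpha > 0$ and $\gamma \in \mathbb{R}$ satisfy $(\alpha, \gamma) \ne (1, 0)$ and $d := F_K(\alpha, \gamma) \ge 0$. Let $\Lambda$ be a gauge function such that
\begin{equation}\label{eq:gauge}
\lim_{r \to 0} \frac{\Lambda(r)}{r^{d + \eps}} = \infty \quad \text{for every } \eps > 0.
\end{equation}
Then there is a $K$-quasiconformal map $f$ with $\mathcal{H}^{\Lambda}(E_f(\alpha, \gamma)) > 0$.
\end{theorem}

Fixing $s$ in (\ref{eq:bongers}) and using the exponent $\eps/2$ gives (\ref{eq:gauge}), so this contains Bongers's theorem. It also covers $\alpha > 1$, for which \cite{Bongers} places a further condition on the gauge. The pair $(1, 0)$ has to be left out, since there $d = 2$ and the whole plane is null for any gauge which is $o(r^2)$. As in \cite{Bongers}, there are consequences for logarithmic gauges and Riesz capacities; see Corollary \ref{corl:applications}.

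The proof in \cite{Bongers} fills each disk, up to zero area, with infinitely many smaller disks. Their shrinking factors solve an implicit equation involving $h$, and the measure is estimated through a Carleson packing condition. Stretching is transferred to the Cantor set by quasisymmetry, and rotation is added afterwards, using an auxiliary distortion constant and the computations of \cite{Hitruhin}. None of these steps is needed here. The exponents are tested along only one sequence of scales, so we may take the scales so sparse that each generation outweighs all the earlier ones. A constant loss of area per generation is then harmless, and equal disks centered on a square grid will do. To find the rotation, we deform the map to the identity instead of following the image of a ray through all the generations.

The ingredients have earlier sources. Nesting spiral maps on annuli, with similarities in between, is the method of \cite{AIPS, Hitruhin, Bongers}, and goes back to \cite{Astala} for radial stretches. Lemma \ref{lemma:cone} expresses the observation of \cite{AIPS} that the graph of $F_K$ is a cone, and continuing a logarithm along a family of maps is a device from \cite[Section 2.2]{AIPS}. Sets with restricted digits, and the way their size is estimated, are classical; see \cite[Chapter 1]{BP}. The simplification comes from combining these.

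Section 2 fixes conventions and describes the spiral maps. In Section 3 we attach a Cantor set and a family of maps to any sequence of blocks of digits. In Section 4 we choose the blocks to suit the gauge, which proves Theorem \ref{thm:main}, and give the applications.

\section{Prerequisites}

A gauge function is a nonnegative, nondecreasing function $\Lambda(r)$, defined for small $r > 0$ and tending to zero with $r$. The measure $\mathcal{H}^{\Lambda}(E)$ is the limit as $\delta \to 0$ of the infimum of $\sum_j \Lambda(\rho_j)$ over covers of $E$ by disks of radii $\rho_j \le \delta$. The argument in the definition of $E_f$ is a branch of $\arg(f(z + t) - f(z))$ which is continuous in $t > 0$. Two branches differ by a constant, so the choice does not affect the limit. Taking real and imaginary parts, we see that $z \in E_f(\alpha, \gamma)$ as soon as
\begin{equation}\label{eq:complex}
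\frac{\log (f(z + r_n) - f(z))}{\log r_n} \to \tau := \alpha(1 + i\gamma).
\end{equation}

The only theorem on quasiconformal maps that we use is the standard fact that a nonconstant, locally uniform limit of $K$-quasiconformal maps of $\C$ is $K$-quasiconformal; see \cite{AIM}.

Our building block is the spiral map $z|z|^{\kappa}$ with $\kappa \in \C$. Away from the origin,
$$\dz \big(z |z|^{\kappa}\big) = \Big(1 + \frac{\kappa}{2}\Big) |z|^{\kappa}, \qquad \dzbar \big(z |z|^{\kappa}\big) = \frac{\kappa}{2} \, \frac{z}{\overline{z}} \, |z|^{\kappa},$$
so it satisfies (\ref{eq:beltrami}) exactly when $\kappa$ lies in
$$\Delta = \{\kappa \in \C : |\kappa| \le k |2 + \kappa|\}.$$
This is the closed disk with diameter $[\frac 1 K - 1, K - 1]$. In particular, $\Delta$ is convex, it contains $0$, and $\re \kappa \ge \frac 1 K - 1$ on $\Delta$. The formula (\ref{eq:spectrum}) enters the proof only through the next computation.

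\begin{lemma}\label{lemma:cone}
Suppose that $\tau = \alpha(1 + i\gamma) \ne 1$ and $d = F_K(\alpha, \gamma)$. Then $d < 2$, and $\tau = 1 + (1 - \frac d 2) \kappa$ for some $\kappa \in \Delta$.
\end{lemma}

\begin{proof}
By definition,
$$k(1 + \alpha - d) = \sqrt{(1 - \alpha)^2 + (1 - k^2) \alpha^2 \gamma^2}.$$
The right side is positive and at least $\alpha - 1$. As $k < 1$, it follows that $1 + \alpha - d > \alpha - 1$, that is, $d < 2$. Squaring and adding $k^2 \alpha^2 \gamma^2$ to both sides gives $k |1 + \tau - d| = |\tau - 1|$. After division by $1 - \frac d 2$, this says that $\kappa = (\tau - 1)/(1 - \frac d 2)$ satisfies $k|2 + \kappa| = |\kappa|$.
\end{proof}

\section{Sets with Restricted Digits}

Take any integers $0 = b_0 < a_1 < b_1 < a_2 < b_2 < \cdots$ in which consecutive terms differ by at least $3$. The integers in $(a_n, b_n]$ form the $n$th \emph{block}, and a positive integer lying in no block is \emph{free}. Our Cantor set is
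$$E = \Big\{ \sum_{j \text{ free}} \omega_j 2^{-j} \; : \; \omega_j \in \{0, 1, i, 1 + i\} \Big\}.$$
Put $r_0 = q_0 = 1$, and for $n \ge 1$ let
$$r_n = 2^{-b_n}, \qquad q_n = 2^{a_n - b_n + 3} q_{n-1}.$$
Since $r_n / r_{n-1} \le q_n / q_{n-1} \le 1$, we have $r_n \le q_n \le 1$.

\begin{theorem}\label{thm:map}
For each $\kappa \in \Delta$ there is a $K$-quasiconformal map $f_{\kappa}$ with the following property. For every $z \in E$, some continuous branch of $t \mapsto \log(f_{\kappa}(z + t) - f_{\kappa}(z))$ on $(0, \infty)$ satisfies
\begin{equation}\label{eq:log}
\big| \log (f_{\kappa}(z + r_n) - f_{\kappa}(z)) - \log r_n - \kappa \log q_n \big| \le 1 \quad \text{for all } n \ge 1.
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1: the disks.} Let $P_n$ be the finite set of those points of $E$ whose digits vanish beyond position $a_n$, and let $R_n = 2^{-a_n - 1}$. The \emph{disks of generation $n$} are the open disks $B(c, R_n)$ with $c \in P_n$. They are disjoint, because $P_n$ lies in a grid of mesh $2R_n$. Since $4 r_n \le R_n$, each contains the concentric disk $B(c, 4r_n)$, which we call its \emph{core}.

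The digits in the $n$th block vanish, so every $z \in E$ is within $\sqrt 2\, r_n$ of a point of $P_n$. Hence
\begin{equation}\label{eq:core}
\text{for } z \in E, \text{ the disk } \overline{B}(z, r_n) \text{ lies in a core of generation } n.
\end{equation}
As $P_{n+1} \subset E$ and $R_{n+1} \le r_n/16$, every disk of generation $n + 1$ lies in a core of generation $n$.

\textbf{Step 2: the maps.} Let $g_n$ be the identity outside the disks of generation $n$, and on each such disk $B(c, R_n)$ let
$$g_n(z) = c + (z - c) \left( \frac{\max\{|z - c|, 4r_n\}}{R_n} \right)^{\kappa}.$$
Because $\re \kappa > -1$, the modulus $|g_n(z) - c|$ increases strictly with $|z - c|$. Thus $g_n$ is an orientation preserving Lipschitz homeomorphism of $\C$ which takes each of these disks onto itself. It satisfies (\ref{eq:beltrami}) since $\kappa \in \Delta$, and on each core it is a similarity with derivative $(4r_n/R_n)^{\kappa} = (q_n/q_{n-1})^{\kappa}$.

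Set $\varphi_n = g_1 \circ \cdots \circ g_n$. Then $\varphi_n$ is $K$-quasiconformal, and on each core of generation $n$ it is a similarity with derivative $q_n^{\kappa}$. Both claims follow by induction: on a disk of generation $n + 1$, the map $\varphi_{n+1}$ is $g_{n+1}$ followed by a similarity with derivative $q_n^{\kappa}$, and off these disks it agrees with $\varphi_n$.

\textbf{Step 3: the limit.} For $m > n$, the map $g_{n+1} \circ \cdots \circ g_m$ preserves each disk of generation $n + 1$ and fixes all other points. On such a disk $\varphi_n$ multiplies distances by $|q_n^{\kappa}|$, so throughout the plane
\begin{equation}\label{eq:tail}
|\varphi_m - \varphi_n| \le 2 R_{n+1} |q_n^{\kappa}| \le \tfrac 1 8 \, r_n |q_n^{\kappa}|.
\end{equation}
Moreover, $r_n |q_n^{\kappa}| \le r_n q_n^{1/K - 1} \le r_n^{1/K} \to 0$. Therefore $\varphi_n(z)$ converges uniformly in $(\kappa, z) \in \Delta \times \C$, and the limit $f_{\kappa}(z)$ is jointly continuous in $\kappa$ and $z$. Each $f_{\kappa}$ is the identity outside a bounded set, so it is nonconstant and hence $K$-quasiconformal. Note that $f_0$ is the identity everywhere.

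\textbf{Step 4: the logarithm.} Fix $z \in E$. By (\ref{eq:core}) we have $\varphi_n(z + r_n) - \varphi_n(z) = r_n q_n^{\kappa}$. Letting $m \to \infty$ in (\ref{eq:tail}) at these two points gives
\begin{equation}\label{eq:ratio}
\left| \frac{f_{\kappa}(z + r_n) - f_{\kappa}(z)}{r_n q_n^{\kappa}} - 1 \right| \le \frac 1 4 \quad \text{for all } \kappa \in \Delta.
\end{equation}
The function $(\kappa, t) \mapsto f_{\kappa}(z + t) - f_{\kappa}(z)$ is continuous and has no zeros on the convex set $\Delta \times (0, \infty)$, and it equals $t$ when $\kappa = 0$. So it has a continuous logarithm $L(\kappa, t)$ with $L(0, t) = \log t$. Now
$$\kappa \mapsto L(\kappa, r_n) - \log r_n - \kappa \log q_n$$
is a continuous logarithm of the quotient in (\ref{eq:ratio}), and it vanishes at $\kappa = 0$. By (\ref{eq:ratio}), the principal logarithm of that quotient has the same two properties, and has modulus at most $\log \frac 4 3$. Since $\Delta$ is connected, the two logarithms agree. This proves (\ref{eq:log}) for the branch $L(\kappa, \cdot)$.
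\end{proof}

\section{The Critical Dimension}

It remains to place the blocks. We arrange that, at the end of each block, the proportion of free digits is slightly more than $d/2$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: the parameters.} Let $\kappa$ be given by Lemma \ref{lemma:cone}, and take rational numbers $d_n \in (d, 2)$ tending to $d$. Given $b_{n-1}$, choose integers $a_n, b_n$ with $a_n / b_n = d_n/2$, so large that $a_n \ge b_{n-1} + 3$, $b_n \ge a_n + 3$, $b_n \ge n b_{n-1}$, and
\begin{equation}\label{eq:choice}
4^{b_{n-1}} r^{d_n} \le \Lambda(r) \quad \text{for } 0 < r \le 2^{-a_n}.
\end{equation}
The last requirement can be met by (\ref{eq:gauge}), as $d_n > d$. Let $E$ and $f = f_{\kappa}$ be the corresponding set and map from Section 3.

\textbf{Step 2: stretching and rotation.} We have
$$\frac{\log q_n}{\log r_n} = \frac{b_n - a_n - 3}{b_n} + \frac{\log q_{n-1}}{\log r_n} \to 1 - \frac d 2,$$
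since the second summand lies between $0$ and $b_{n-1}/b_n \le 1/n$. Dividing (\ref{eq:log}) by $|\log r_n|$, we find that for every $z \in E$,
$$\frac{\log(f(z + r_n) - f(z))}{\log r_n} \to 1 + \Big(1 - \frac d 2\Big) \kappa = \tau.$$
This is (\ref{eq:complex}), so $E \subset E_f(\alpha, \gamma)$.

\textbf{Step 3: the measure.} Let $\nu$ be the probability measure on $E$ for which the free digits are independent and uniformly distributed. Given $0 < r \le 2^{-a_1}$, choose integers $m$ and $n$ with
$$2^{-m-1} < r \le 2^{-m}, \qquad a_n \le m < a_{n+1}.$$
Among $1, \dots, m$, the proportion lying outside the $n$th block is at least $a_n/b_n$, the worst case being $m = b_n$. The earlier blocks contain at most $b_{n-1}$ integers. So the number $N$ of free integers up to $m$ satisfies
$$N \ge \tfrac 1 2 d_n m - b_{n-1}.$$
Our binary expansions have infinitely many zeros, so the points of $E$ in a half-open dyadic square of side $2^{-m}$ share their first $m$ digits. Such a square therefore has mass at most $4^{-N}$. A closed disk of radius $r$ meets at most nine of these squares, and (\ref{eq:choice}) gives
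\begin{equation}\label{eq:frostman}
\nu(\overline{B}(w, r)) \le 9 \cdot 4^{-N} \le 9 \cdot 4^{b_{n-1}} (2r)^{d_n} \le 36 \, \Lambda(r) \quad \text{for all } w \in \C.
\end{equation}
Summing (\ref{eq:frostman}) over any cover of $E$ by small disks, we conclude that
\[ \mathcal{H}^{\Lambda}(E_f(\alpha, \gamma)) \ge \mathcal{H}^{\Lambda}(E) \ge \frac{1}{36}. \qedhere \]
\end{proof}

Finally, one choice of gauge recovers the applications in \cite{Bongers}. For the Riesz capacities $\dot{C}_{\beta, p}$, where $1 < p < \infty$ and $0 < \beta p < 2$, we use a consequence of Wolff's inequality \cite[Section 4.5]{AH}: a compact set has positive capacity if it carries a probability measure $\nu$ for which
\begin{equation}\label{eq:wolff}
\sup_{w \in \C} \int_0^{\infty} \left( \frac{\nu(B(w, r))}{r^{2 - \beta p}} \right)^{\frac{1}{p - 1}} \frac{dr}{r} < \infty.
\end{equation}

\begin{corl}\label{corl:applications}
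Let $\alpha, \gamma, d$ be as in Theorem \ref{thm:main}, with $d > 0$. There are a $K$-quasiconformal map $f$ and a compact set $E \subset E_f(\alpha, \gamma)$ such that $E$ has non-$\sigma$-finite measure for every gauge $r^d (\log \frac 1 r)^{-s}$ with $s \ge 0$, and $\dot{C}_{\beta, p}(E) > 0$ whenever $1 < p < \infty$ and $2 - \beta p = d$.
\end{corl}

\begin{proof}
Take $f$, $E$ and $\nu$ from the preceding proof, with
$$\Lambda(r) = r^d \exp\big(-\sqrt{\log(1/r)}\big).$$
For each $s$ we have $\Lambda(r) = o\big(r^d (\log \frac 1 r)^{-s}\big)$, so a set of $\sigma$-finite measure for the latter gauge is $\mathcal{H}^{\Lambda}$-null. This gives the first claim. By (\ref{eq:frostman}) and the substitution $u = \log(1/r)$, the integral in (\ref{eq:wolff}) is at most
$$36^{\frac{1}{p-1}} \int_0^{\infty} e^{-\sqrt{u}/(p - 1)} \, du + \int_{2^{-a_1}}^{\infty} r^{-d/(p-1)} \, \frac{dr}{r} < \infty,$$
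which gives the second.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AH} D. R. Adams and L. I. Hedberg. \emph{Function Spaces and Potential Theory}. Springer, 1996.

\bibitem{Astala} K. Astala. Area distortion of quasiconformal mappings. \emph{Acta Math.}, 173:37--60, 1994.

\bibitem{AIM} K. Astala, T. Iwaniec, and G. Martin. \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}. Princeton University Press, 2009.

\bibitem{AIPS} K. Astala, T. Iwaniec, I. Prause, and E. Saksman. Bilipschitz and quasiconformal rotation, stretching and multifractal spectra. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 121:113--154, 2015.

\bibitem{BP} C. J. Bishop and Y. Peres. \emph{Fractals in Probability and Analysis}. Cambridge University Press, 2017.

\bibitem{Bongers} R. Bongers. Stretching and rotation sets of quasiconformal mappings. \emph{Ann. Acad. Sci. Fenn. Math.}, 44:103--123, 2019. arXiv:1710.04341.

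\bibitem{Hitruhin} L. Hitruhin. On multifractal spectrum of quasiconformal mappings. \emph{Ann. Acad. Sci. Fenn. Math.}, 41:503--522, 2016.

\bibitem{UT} I. Uriarte-Tuero. Sharp examples for planar quasiconformal distortion of Hausdorff measures and removability. \emph{Int. Math. Res. Not. IMRN}, 2008. arXiv:0707.1184.

\end{thebibliography}

\end{document}
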